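\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\mcC}{\mathcal C}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}

\title{A short proof of the limit description of the\\ depth-$r$ Bernstein center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
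Let $G$ be a split connected reductive group over a non-archimedean local field $k$, and let $r\geq 0$ be rational. Bhattacharya and Chen proved that the depth-$r$ Bernstein center of $G(k)$ is a limit of depth-$r$ standard parahoric Hecke algebras. We give a short proof of their theorem. It rests on a commutation relation which is evident for incident facets of the building and which propagates along geodesic segments. No stabilization theorem is needed. The Euler--Poincar\'e formula for the isomorphism, including its stabilization, is deduced afterwards by counting the faces of a polysimplex.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a split connected reductive group over a non-archimedean local field $k$, with a split maximal torus $T$ and reduced Bruhat--Tits building $\B$. Choose a Haar measure $\mu$ on $G(k)$ and let $\HH(G)$ be the Hecke algebra. For a compact open subgroup $K$, put $\delta_K=\mu(K)^{-1}\mathbf 1_K\in\HH(G)$. We write $R(G)$ for the category of smooth complex representations of $G(k)$ and $\ZZ(G)=\mathrm{End}(\mathrm{Id}_{R(G)})$ for its center. For $r\in\Q_{\geq0}$, the depth-$r$ center $\ZZ^r(G)$ is the factor of $\ZZ(G)$ belonging to the first summand of the depth decomposition $R(G)=R(G)_{\leq r}\oplus R(G)_{>r}$ of Bernstein and Moy--Prasad \cite{Ber,MP94,MP96}.

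\subsection{A description of the center}

Choose $m\in\Z_{>0}$ with $r\in\frac1m\Z$. The Moy--Prasad group $G_{x,r+}$ depends only on the facet containing $x$ in a subdivision $\B_m$ of $\B$ (see Section~\ref{sec:building}). Let $[\B_m]$ be the set of these refined facets, and write $\sigma\preceq\tau$ if $\sigma\subset\bar\tau$. Fix a chamber $\mcC$ of $\B$ in the apartment $\A_T$ of $T$, and let $[\bar\mcC_m]$ be the set of refined facets in $\bar\mcC$. Put $\N=N_G(T)(k)$.

Let $\M^r_\sigma\subset\HH(G)$ be the algebra of functions that are bi-invariant under $G_{\sigma,r+}$ and invariant under conjugation by $G_{\sigma,0}$. Bhattacharya and Chen \cite{BC25} consider the limit
\[
A^r(G)=\lim_{\sigma\in[\bar\mcC_m]}\M^r_\sigma .
\]
It is the algebra of families $h=\{h_\sigma\}\in\prod_{\sigma\in[\bar\mcC_m]}\M^r_\sigma$ such that
\begin{equation}\label{eq:limit}
h_\tau=\Ad(n)(h_\sigma)*\delta_{G_{\tau,r+}}\qquad\text{whenever } n\in\N,\ n\mcC=\mcC,\ n\sigma\preceq\tau .
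\end{equation}
Such a family extends equivariantly to $[\B_m]$ (Lemma~\ref{lem:extend}). For $\Sigma$ in the directed set $\Theta_m$ of non-empty finite convex subcomplexes of $\B_m$, put
\[
[A^\Sigma_h]=\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}h_\sigma\in\HH(G).
\]
The purpose of this article is to give a short proof of the following result. It is \cite[Theorem 1.1]{BC25}, in the precise form given by Theorems 3.1 and 3.7--3.9 of that paper.

\begin{theorem}[Bhattacharya--Chen]\label{thm:main}
For every $r\in\Q_{\geq0}$ there is an algebra isomorphism
\[
[A^r]:A^r(G)\xrightarrow{\ \simeq\ }\ZZ^r(G),\qquad h\longmapsto[A_h],
\]
with the following properties.
\begin{itemize}
\item[(1)] Its inverse is the evaluation map $\ev^r:z\mapsto\{z(\delta_{G_{\sigma,r+}})\}_{\sigma\in[\bar\mcC_m]}$.
\item[(2)] The maps $[A^r]$ are compatible as $r$ varies, and induce $\lim_rA^r(G)\simeq\ZZ(G)$.
\item[(3)] For every $f\in\HH(G)$, the system $\{[A^\Sigma_h]*f\}_{\Sigma\in\Theta_m}$ stabilizes, with limit $[A_h](f)$.
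\end{itemize}
\end{theorem}

The three parts are proved in Theorem~\ref{thm:iso}, Corollary~\ref{cor:limit} and Theorem~\ref{thm:EP}.

\subsection{Earlier work and the idea of the proof}

In \cite{BKV}, Bezrukavnikov, Kazhdan and Varshavsky wrote the projector to $R(G)_{\leq r}$ as an Euler--Poincar\'e sum of the idempotents $\delta_{G_{\sigma,r+}}$, building on Schneider--Stuhler \cite{SS} and Meyer--Solleveld \cite{MS}. Formulas of the same kind for finer projectors were found by Barbasch--Ciubotaru--Moy \cite{BCM} and Moy--Savin \cite{MoySavin}. Bhattacharya and Chen extended the method to the whole of $\ZZ^r(G)$, first for simply connected groups and integral depths \cite{BC24}, and then in the generality above \cite{BC25}. We know of no other proof of Theorem~\ref{thm:main}.

The proof in \cite{BC25} takes (3) as the definition of $[A_h]$, so it must begin by showing that $[A_h^\Sigma]*\delta_{G_{x,(r+s)+}}$ stabilizes for arbitrarily large $s$. This uses the combinatorics of \cite[Section 4]{BKV}: the finite sets $\Upsilon_{x,s}$, the subcomplexes $\Gamma_s(\sigma,x)$, the minimal face maps $m_{x,s}$, and a cancellation along the fibers of $m_{x,s}$. Centrality and multiplicativity are then checked separately, and the main theorem of \cite{BKV} is used to place $[A_h]$ in $\ZZ^r(G)$.

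We use none of these results. For a point $x$ of a refined facet $\sigma$, write $h_x=h_\sigma$ and $\delta_x=\delta_{G_{\sigma,r+}}$. Our observation is that
\begin{equation}\label{eq:key}
h_x*\delta_y=\delta_x*h_y\qquad\text{for all }x,y\in\B .
\end{equation}
For points in incident facets this is the condition defining $A^r(G)$, and a one-line computation shows that it is transitive along a segment. Given \eqref{eq:key}, the operators $h_x$ on the subspaces $V^{G_{x,r+}}$ of a representation $V$ glue to an endomorphism of $V$. This endomorphism is $[A_h]$.

The other ingredients have earlier sources, although we prove them here. The convexity property in Lemma~\ref{lem:segment} goes back to \cite[Section I.3]{SS} and \cite{Vig}, and a form of it is an axiom in \cite[Definition 2.1]{MS}. The gluing step is a version of the usual computation of the center of a category from projective generators. The identity in Proposition~\ref{prop:EP}, which we need only for (3), is the support projection formula of \cite{MS}, in the form stated in \cite[1.7]{BKV}.

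\subsection{Organization and some conventions}

Section~\ref{sec:background} lists the standard facts that we use, and Section~\ref{sec:description} proves Theorem~\ref{thm:main}. The only input from representation theory is the depth decomposition, which is already needed to define $\ZZ^r(G)$. Section~\ref{sec:decomposition} is optional: it gives a short direct proof of that decomposition, so that no part of the stabilization is left to a reference.

From now on convolution is written as juxtaposition. The word \emph{chamber} always refers to the unrefined building. There is no restriction on the residue characteristic.

\section{Background and some notations}\label{sec:background}

\subsection{The building and its refined facets}\label{sec:building}

Let $S$ be a split maximal torus with root system $\Phi$, and let $x_0$ be a special point of its apartment $\A_S$. The affine roots of $\A_S$ are the functions $x\mapsto\alpha(x-x_0)+c$ with $\alpha\in\Phi$ and $c\in\Z$. Allowing $c\in\frac1m\Z$ gives the \emph{refined affine roots}. A \emph{refined facet} of $\A_S$ is a maximal subset on which each refined affine root has constant sign ($+$, $-$ or $0$). The refined facets of $\A_S$ are the images of the usual facets under the homothety with center $x_0$ and ratio $1/m$, so they are products of open simplices. The refined facets of all the apartments form a $G(k)$-invariant partition $[\B_m]$ of $\B$.

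A set $\Sigma\subset[\B_m]$ is a convex subcomplex if $|\Sigma|=\bigcup_{\sigma\in\Sigma}\sigma$ is closed and convex. Every finite subset of $[\B_m]$ lies in a member of $\Theta_m$; see \cite[1.5]{BKV}.

We use the following standard facts (see \cite[Section 7]{BT}, \cite{Tits}, \cite{KP}).
\begin{itemize}
\item[(B1)] Any two points $x,y$ lie in an apartment, and the segment $[x,y]$ does not depend on this apartment.
\item[(B2)] The group $G(k)$ is transitive on chambers, and the stabilizer of $\A_T$ is $\N$.
\item[(B3)] The parahoric subgroup $G_{x,0}$ fixes the facet of $x$ pointwise. It is transitive on the pairs $(\A,\mcC')$ consisting of an apartment $\A$ and a chamber $\mcC'\subset\A$ whose closure contains $x$.
\end{itemize}

\subsection{Moy--Prasad filtrations}

Let $x\in\A_S$. The group $G_{x,0}$ is generated by $S(k)_0$ and the affine root groups $U_\psi(k)$ with $\psi(x)\geq0$. Its compact open normal subgroup $G_{x,r+}$ is generated by $S(k)_{r+}$ and the $U_\psi(k)$ with $\psi(x)>r$. Both groups are independent of $S$, and conjugation by $g\in G(k)$ takes them to the corresponding groups at $gx$.

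Since $\psi$ and $\psi-r$ are refined affine roots, these groups depend only on the refined facet of $x$, and
\begin{equation}\label{eq:nested}
G_{\sigma,r+}\subset G_{\tau,r+}\subset G_{\tau,0}\subset G_{\sigma,0}\qquad\text{for }\sigma\preceq\tau .
\end{equation}
We write $\delta_\sigma=\delta_x=\delta_{G_{x,r+}}$ for $x\in\sigma$. Thus $\delta_\sigma\delta_\tau=\delta_\tau=\delta_\tau\delta_\sigma$ for $\sigma\preceq\tau$.

For $\alpha\in\Phi$, let $U_{\alpha,x,r+}$ be the union of the groups $U_\psi(k)$ such that $\psi$ has gradient $\alpha$ and $\psi(x)>r$. For every positive system $\Phi^+\subset\Phi$ there is an Iwahori factorization
\begin{equation}\label{eq:iwahori}
G_{x,r+}=\Big(\prod_{\alpha\in\Phi^+}U_{\alpha,x,r+}\Big)\,S(k)_{r+}\,\Big(\prod_{\alpha\in\Phi^+}U_{-\alpha,x,r+}\Big);
\end{equation}
see \cite[Section 6.4]{BT} or \cite[Proposition 13.2.5]{KP}.

\subsection{The Bernstein center and depth}

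Let $z\in\ZZ(G)$. We also write $z$ for its action on any smooth representation, in particular on $\HH(G)$ with $G(k)$ acting by left translation. Right translations and the maps $f\mapsto fv$ are morphisms in $R(G)$. Hence for $f,f'\in\HH(G)$, $g\in G(k)$ and $v\in V\in R(G)$,
\begin{equation}\label{eq:center}
z(f)v=z(fv)=fz(v),\qquad z(f)f'=z(ff')=fz(f'),\qquad z(\Ad(g)f)=\Ad(g)z(f).
\end{equation}

An irreducible representation $V$ has depth $\leq r$ if and only if $\delta_xV=V^{G_{x,r+}}$ is non-zero for some $x\in\B$. The categories $R(G)_{\leq r}$ and $R(G)_{>r}$ consist of the representations all of whose irreducible subquotients have depth $\leq r$ and $>r$, respectively. A non-zero vector $v$ has non-zero image in some irreducible quotient of the representation that it generates. It follows that the two categories have only $0$ in common, and that
\begin{equation}\label{eq:killed}
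V\in R(G)_{>r}\quad\Longleftrightarrow\quad\delta_xV=0\text{ for all }x\in\B .
\end{equation}

The depth decomposition states that every $V\in R(G)$ is a direct sum
\begin{equation}\label{eq:depth}
V=V_{\leq r}\oplus V_{>r},\qquad V_{\leq r}\in R(G)_{\leq r},\quad V_{>r}\in R(G)_{>r}.
\end{equation}
The summands are unique and are preserved by all morphisms, since there are no non-zero morphisms between the two categories. By definition, $\ZZ^r(G)$ consists of the $z\in\ZZ(G)$ that vanish on $R(G)_{>r}$. Its unit $\Pi_r$ is the projection to $V_{\leq r}$.

\begin{lemma}\label{lem:summands}
For $V\in R(G)$ we have $V_{\leq r}=\sum_{x\in\B}\delta_xV$ and $V_{>r}=\bigcap_{x\in\B}\ker(\delta_x|_V)$.
\end{lemma}

\begin{proof}
Call the right hand sides $V'$ and $V''$. They are subrepresentations, as $\Ad(g)\delta_x=\delta_{gx}$. By \eqref{eq:killed}, $V'\subset V_{\leq r}$ and $V_{>r}\subset V''$. The representations $V_{\leq r}/V'$ and $V_{\leq r}\cap V''$ lie in $R(G)_{\leq r}$ and are killed by every $\delta_x$, so they are zero.
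\end{proof}

\section{Description of the depth-$r$ Bernstein center}\label{sec:description}

\subsection{A commutation relation}

We first spread an element of $A^r(G)$ over the building, as in \cite[Section 3.1]{BC25}.

\begin{lemma}\label{lem:extend}
Every $h\in A^r(G)$ extends uniquely to a family $\{h_\sigma\}_{\sigma\in[\B_m]}$ such that $h_{g\sigma}=\Ad(g)h_\sigma$ for all $g\in G(k)$. This family satisfies
\begin{equation}\label{eq:faces}
h_\sigma\delta_\tau=h_\tau=\delta_\tau h_\sigma\qquad\text{for }\sigma\preceq\tau .
\end{equation}
\end{lemma}

\begin{proof}
By (B2), every refined facet has a translate in $[\bar\mcC_m]$. So for the first assertion we must show that $\Ad(g)h_\sigma=h_\tau$ whenever $\sigma,\tau\in[\bar\mcC_m]$ and $g\sigma=\tau$. The closures of $\mcC$ and $g\mcC$ both contain $\tau$. By (B3) we can write $g=bn$, where $b\in G_{\tau,0}$ and $n$ stabilizes $\A_T$ and $\mcC$. Then $n\in\N$ and $n\sigma=\tau$, so $\Ad(n)h_\sigma=h_\tau$ by \eqref{eq:limit}. Finally, $\Ad(b)$ fixes $h_\tau\in\M^r_\tau$.

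To prove \eqref{eq:faces}, we may translate $\tau$, and with it $\sigma$, into $[\bar\mcC_m]$. The first equality is then \eqref{eq:limit} with $n=1$. Moreover $h_\sigma$ commutes with $\delta_\tau$, because it is invariant under conjugation by $G_{\sigma,0}\supset G_{\tau,r+}$.
\end{proof}

We write $h_x=h_\sigma$ for $x\in\sigma$. Taking $\sigma=\tau$ in \eqref{eq:faces} gives $h_x\delta_x=h_x=\delta_xh_x$.

\begin{theorem}\label{thm:key}
For all $h\in A^r(G)$ and $x,y\in\B$, we have $h_x\delta_y=\delta_xh_y$.
\end{theorem}

The proof needs one lemma.

\begin{lemma}\label{lem:segment}
If $u\in[x,y]$, then $\delta_x\delta_u\delta_y=\delta_x\delta_y$.
\end{lemma}

\begin{proof}
Work in an apartment containing $x$ and $y$, and choose $\Phi^+$ such that $\alpha(x-y)\geq0$ for all $\alpha\in\Phi^+$. Then $U_{\alpha,u,r+}\subset U_{\alpha,x,r+}$ and $U_{-\alpha,u,r+}\subset U_{-\alpha,y,r+}$ for $\alpha\in\Phi^+$. By \eqref{eq:iwahori}, $G_{u,r+}\subset G_{x,r+}G_{y,r+}$. Hence $\delta_x\,g\,\delta_y=\delta_x\delta_y$ for every $g\in G_{u,r+}$, and we average over $g$.
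\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Call a pair $(x,y)$ \emph{good} if $h_x\delta_y=\delta_xh_y$. If the refined facets of $x$ and $y$ are comparable under $\preceq$, then $(x,y)$ is good: by \eqref{eq:nested} and \eqref{eq:faces}, both sides equal $h_\tau$, where $\tau$ is the larger facet.

Suppose that $u\in[x,y]$ and that $(x,u)$ and $(u,y)$ are good. Since $h_x=h_x\delta_x$ and $h_y=\delta_yh_y$, Lemma~\ref{lem:segment} gives the first and last equalities in
\[
h_x\delta_y=h_x\delta_u\delta_y=\delta_xh_u\delta_y=\delta_x\delta_uh_y=\delta_xh_y .
\]
So $(x,y)$ is good.

Now let $x,y$ be arbitrary. Finitely many points, including $x$ and $y$, cut $[x,y]$ into open intervals each of which lies in one refined facet. List these points and the midpoints of the intervals in order, as $x=u_0,u_1,\dots,u_l=y$. Consecutive points have comparable facets, so each $(u_i,u_{i+1})$ is good. By induction, each $(x,u_i)$ is good.
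\end{proof}

\subsection{The limit description of the center}

For $z\in\ZZ^r(G)$, put $\ev^r(z)=\{z(\delta_\sigma)\}_{\sigma\in[\bar\mcC_m]}$. By \eqref{eq:center} we have $\Ad(g)z(\delta_\sigma)=z(\delta_{g\sigma})$, and $z(\delta_\sigma)\delta_\tau=z(\delta_\tau)=\delta_\tau z(\delta_\sigma)$ for $\sigma\preceq\tau$. Hence $\ev^r(z)\in A^r(G)$, and its extension to $[\B_m]$ is given by the same formula. The map $\ev^r$ is multiplicative, since $z(\delta_\sigma)z'(\delta_\sigma)=zz'(\delta_\sigma)$.

\begin{theorem}\label{thm:iso}
Let $h\in A^r(G)$. For every $V\in R(G)$ and $v\in V$, there is a unique vector $[A_h]v\in V_{\leq r}$ such that
\begin{equation}\label{eq:def}
\delta_y\big([A_h]v\big)=h_yv\qquad\text{for all }y\in\B .
\end{equation}
It equals $h_xv$ if $v\in V^{G_{x,r+}}$, and $0$ if $v\in V_{>r}$. These maps define an element $[A_h]\in\ZZ^r(G)$, and $[A^r]:h\mapsto[A_h]$ is an algebra isomorphism $A^r(G)\to\ZZ^r(G)$ with inverse $\ev^r$.
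\end{theorem}

\begin{proof}
By Lemma~\ref{lem:summands}, the difference of two solutions of \eqref{eq:def} lies in $V_{\leq r}\cap V_{>r}=0$. By the same lemma we can write
\begin{equation}\label{eq:expand}
v=v_0+v_1+\dots+v_l,\qquad v_0\in V_{>r},\quad v_i\in\delta_{x_i}V\ \ (1\leq i\leq l).
\end{equation}
The vector $w=\sum_{i\geq1}h_{x_i}v_i$ lies in $\sum_i\delta_{x_i}V\subset V_{\leq r}$. Since $h_yv_0=h_y\delta_yv_0=0$, Theorem~\ref{thm:key} gives
\[
\delta_yw=\sum_{i\geq1}\delta_yh_{x_i}v_i=\sum_{i\geq1}h_y\delta_{x_i}v_i=h_yv .
\]
This proves existence, together with the two stated values.

By uniqueness, $v\mapsto[A_h]v$ is linear and commutes with all morphisms in $R(G)$. It also commutes with $g\in G(k)$, because
\[
\delta_y\,gw=g\,\delta_{g^{-1}y}w=g\,h_{g^{-1}y}v=h_y\,gv .
\]
Hence $[A_h]\in\ZZ^r(G)$.

Taking $V=\HH(G)$ and $v=\delta_x$, we find $[A_h](\delta_x)=h_x\delta_x=h_x$. So $\ev^r([A_h])=h$. Conversely, let $z\in\ZZ^r(G)$ and $h=\ev^r(z)$. Then $z(v)\in V_{\leq r}$, and $\delta_yz(v)=z(\delta_y)v=h_yv$ by \eqref{eq:center}. So $[A_h]=z$. Thus $[A^r]$ is inverse to the algebra homomorphism $\ev^r$.
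\end{proof}

We now let the depth vary. For $0\leq s<r$ with $s\in\frac1{m'}\Z$, the transition map $e_{r,s}:A^r(G)\to A^s(G)$ of \cite{BC25} is given by
\[
e_{r,s}(h)_\tau=h_\sigma\,\delta_{G_{\tau,s+}}\qquad(\tau\in[\bar\mcC_{m'}]),
\]
where $\sigma\in[\bar\mcC_m]$ is any refined facet meeting $\tau$.

\begin{corollary}\label{cor:limit}
The map $e_{r,s}$ is well defined, and $[A^s](e_{r,s}(h))=[A^r](h)\,\Pi_s$. The maps $[A^r]$ induce an algebra isomorphism $\lim_rA^r(G)\simeq\ZZ(G)$.
\end{corollary}

\begin{proof}
Let $z=[A^r](h)$ and $x\in\sigma\cap\tau$. Since $G_{x,r+}\subset G_{x,s+}$, and $\delta_{G_{x,s+}}\in\HH(G)_{\leq s}$ by Lemma~\ref{lem:summands},
\[
h_\sigma\,\delta_{G_{\tau,s+}}=z(\delta_{G_{x,r+}})\,\delta_{G_{x,s+}}=z(\delta_{G_{x,s+}})=(z\Pi_s)(\delta_{G_{\tau,s+}}).
\]
So $e_{r,s}(h)=\ev^s(z\Pi_s)$, which proves the first assertion. Every vector of $V\in R(G)$ is fixed by $G_{x,r+}$ for large $r$. Hence $V$ is the increasing union of the functorial subrepresentations $V_{\leq r}$, and therefore $\ZZ(G)=\lim_r\ZZ^r(G)$.
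\end{proof}

\subsection{The Euler--Poincar\'e formula}

It remains to show that $[A_h]$ is given by the formula that defines it in \cite{BC25}. Theorem~\ref{thm:main}(3) is the case $V=\HH(G)$ of the following statement.

\begin{theorem}\label{thm:EP}
Let $h\in A^r(G)$, and write $v\in V\in R(G)$ as in \eqref{eq:expand}. Then $[A_h^\Sigma]v=[A_h]v$ for every $\Sigma\in\Theta_m$ such that $x_1,\dots,x_l\in|\Sigma|$.
\end{theorem}

Since $[A_h]$ is already known to be central, it is enough to understand the elements
\[
E^\Sigma=\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}\delta_\sigma .
\]

\begin{proposition}\label{prop:EP}
If $\Sigma\in\Theta_m$ and $x\in|\Sigma|$, then $E^\Sigma\delta_x=\delta_x$.
\end{proposition}

\begin{proof}
We push each facet slightly towards $x$, using the usual projection map of building theory. Let $y\in\sigma\in\Sigma$, and put $y_t=(1-t)y+tx\in[y,x]$. Let $\psi$ be a refined affine root of an apartment containing $\sigma$ and $x$. For small $t>0$, the sign of $\psi(y_t)$ is that of $\psi(y)$ if $\psi(y)\neq0$, and that of $\psi(x)$ otherwise. So for small $t>0$ the point $y_t$ lies in a refined facet $\pr(\sigma)\succeq\sigma$ which does not depend on $y$ or $t$. By convexity $\pr(\sigma)\in\Sigma$. Lemma~\ref{lem:segment} gives
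\[
\delta_\sigma\delta_x=\delta_\sigma\delta_{\pr(\sigma)}\delta_x=\delta_{\pr(\sigma)}\delta_x .
\]
Since $\Sigma$ contains all faces of its members, we obtain
\[
E^\Sigma\delta_x=\sum_{\tau\in\Sigma}c(\tau)\,\delta_\tau\delta_x,\qquad\text{where}\quad c(\tau)=\sum_{\sigma\preceq\tau,\ \pr(\sigma)=\tau}(-1)^{\dim\sigma}.
\]
It suffices to show that $c(\tau)=1$ if $x\in\tau$, and $c(\tau)=0$ otherwise.

Work in an apartment containing $\tau$ and $x$. If $x$ is not in the affine span of $\tau$, the sum defining $c(\tau)$ is empty. Otherwise, write $\tau$ as a product of open simplices with vertex sets $I_1,\dots,I_d$. Let $\lambda_j$, for $j\in I_i$, be the barycentric coordinates of the $i$-th factor, viewed as affine functions on the span of $\tau$. Put
\[
N_i=\{j\in I_i\mid\lambda_j(x)\leq0\}.
\]
Then $N_i\neq I_i$, because $\sum_{j\in I_i}\lambda_j=1$.

A face $\sigma\preceq\tau$ is given by non-empty subsets $J_i\subset I_i$, which index the coordinates that are positive on $\sigma$. Its dimension is $\sum_i(|J_i|-1)$. We have $\pr(\sigma)=\tau$ exactly when every $(1-t)\lambda_j(y)+t\lambda_j(x)$ is positive for $y\in\sigma$ and small $t>0$, that is, when $N_i\subset J_i$ for all $i$. Therefore
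\[
c(\tau)=\prod_{i=1}^d\ \sum_{\substack{N_i\subset J\subset I_i\\ J\neq\emptyset}}(-1)^{|J|-1}.
\]
Without the condition $J\neq\emptyset$ each sum would vanish, as $N_i\neq I_i$. So the $i$-th factor is $1$ if $N_i=\emptyset$, and $0$ otherwise. Finally, all the $N_i$ are empty if and only if $x\in\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EP}]
We have $E^\Sigma v_0=0$ by \eqref{eq:killed}, and $E^\Sigma v_i=v_i$ for $i\geq1$ by Proposition~\ref{prop:EP}. By Theorem~\ref{thm:iso}, $h_\sigma v=h_\sigma\delta_\sigma v=[A_h](\delta_\sigma v)$ for every $\sigma$. Hence
\[
[A_h^\Sigma]v=[A_h](E^\Sigma v)=[A_h](v-v_0)=[A_h]v. \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Decomposing the category of smooth representations by depth}\label{sec:decomposition}

Besides the original proof of \eqref{eq:depth} from \cite{Ber,MP94,MP96}, there are proofs in \cite[Appendice A]{Dat} and in \cite{BKV}. The last of these goes through the stabilization of the Euler--Poincar\'e sums. We show here that \eqref{eq:depth} follows from Proposition~\ref{prop:EP}, whose proof did not use it. The idea is that an increasing family of projections with bounded integer traces must stabilize. This device is familiar from work on the Atiyah conjecture (see \cite[Chapter 10]{Luck}).

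We need one more standard fact \cite[3.2]{Tits}: every compact subgroup of $G(k)$ lies in a maximal one, and the maximal compact subgroups are open and form finitely many conjugacy classes. Their volumes are commensurable. So we may rescale $\mu$ in such a way that $\mu(L)^{-1}\in\Z$ for every compact open subgroup $L$.

\begin{proposition}
Let $V\in R(G)$, $V'=\sum_x\delta_xV$ and $V''=\bigcap_x\ker(\delta_x|_V)$. Then $V=V'\oplus V''$, with $V'\in R(G)_{\leq r}$ and $V''\in R(G)_{>r}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:EP}, each vector of $V'$ is fixed by some $E^\Sigma$. So no non-zero subquotient of $V'$ is killed by all the $\delta_x$. Hence $V'\in R(G)_{\leq r}$ and $V'\cap V''=0$. Also $V''\in R(G)_{>r}$ by \eqref{eq:killed}. It remains to show that $V^K\subset V'+V''$ for every compact open subgroup $K$.

Equip $\HH(G)$ with the involution $f^*(g)=\overline{f(g^{-1})}$, and call $P$ a projection if $P=P^*=P^2$. A projection satisfies $P(1)=\int|P|^2\,d\mu$, so $P(1)>0$ unless $P=0$. The elements $\delta_x$ and $E^\Sigma$ are self-adjoint. Thus Proposition~\ref{prop:EP} gives $\delta_xE^\Sigma=\delta_x$ for $x\in|\Sigma|$, and $E^{\Sigma'}E^\Sigma=E^\Sigma=E^\Sigma E^{\Sigma'}$ for $\Sigma\subset\Sigma'$.

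The $K$-stable members of $\Theta_m$ are cofinal. Indeed, the $K$-orbits in $[\B_m]$ are finite, and the smallest convex subcomplex containing a finite $K$-stable set is finite and $K$-stable. If $\Sigma$ is $K$-stable, then $E^\Sigma$ commutes with $\delta_K$. So $P_\Sigma=E^\Sigma\delta_K$ and $\delta_K-P_\Sigma$ are projections, and $P_\Sigma(1)\leq\mu(K)^{-1}$.

We claim that $P_\Sigma(1)\in\Z$. Let $K_\sigma$ be the stabilizer in $K$ of $\sigma\in\Sigma$. It normalizes $G_{\sigma,r+}$ and contains $K\cap G_{\sigma,r+}$. Up to sign, the $K$-orbit of $\sigma$ contributes to $P_\Sigma(1)$ the number
\[
[K:K_\sigma]\,(\delta_\sigma\delta_K)(1)=\frac{\mu(K_\sigma\cap G_{\sigma,r+})}{\mu(K_\sigma)\,\mu(G_{\sigma,r+})}=\frac1{\mu(K_\sigma G_{\sigma,r+})}\in\Z .
\]

We can therefore choose a $K$-stable $\Sigma$ for which $P_\Sigma(1)$ is maximal. For any $K$-stable $\Sigma'\supset\Sigma$, the projection $P_{\Sigma'}-P_\Sigma$ has value $\leq0$ at $1$, so it is zero. Let $v\in V^K$ and $x\in\B$, and take such a $\Sigma'$ with $x\in|\Sigma'|$. Then
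\[
\delta_xE^\Sigma v=\delta_xE^{\Sigma'}v=\delta_xv .
\]
As $x$ was arbitrary, $v-E^\Sigma v\in V''$. Since $E^\Sigma v\in V'$, this finishes the proof.
\end{proof}

\end{document}
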